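# On the thermal effective potential at seventh order and implications for scalar phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** At high temperature the effective potential is a series in $g$ rather than $g^2$, and its renormalisation scale dependence first cancels at $\mathcal O(g^4)$. Complete results have so far stopped at $\mathcal O(g^5)$. We extend the expansion through $\mathcal O(g^6)$, $\mathcal O(g^7)$ and $\mathcal O(g^8\log g)$ in renormalisable scalar theories. For any number of fields and any potential, we find in closed form every contribution which involves the thermal scale, including the three-loop thermal masses. What remains is the potential of a superrenormalisable three-dimensional theory. For one field this is known to five loops, and our result is fully explicit. Its error and its scale dependence are both $\mathcal O(g^8)$, as for a two-loop calculation at zero temperature. We obtain the order parameter to the same accuracy, and correct a five-loop integral in the $\mathcal O(g^7)$ pressure of $\phi^4$ theory.

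## 1 Introduction

Gravitational wave astronomy [1] may give access to phase transitions in the early universe. A first-order transition leaves behind a stochastic background, whose spectrum is fixed by the thermodynamics of the transition [2]. The spectrum is very sensitive to that thermodynamics, so that missing orders in perturbation theory can shift its amplitude by orders of magnitude [3].

Gould and Tenkanen [4] traced much of this uncertainty to the structure of the high-temperature expansion. Write $g^2$ for a quartic coupling. They showed that the running of the one-loop thermal mass is an $\mathcal O(g^4)$ effect, which only two-loop logarithms can cancel. Building on Refs. [5–7], they exhibited this cancellation in $\phi^4$ theory, leaving a scale dependence of $\mathcal O(g^5)$. They also demonstrated its importance in the singlet-extended Standard Model (xSM).

Higher orders have been pursued along two lines. At the *soft* scale $gT$, three-loop potentials of the three-dimensional effective field theory (3d EFT) [8] give thermodynamics complete at $\mathcal O(g^5)$ [9, 10], and have been extended to gauge-Higgs theories [11]. At the *hard* scale $\pi T$, the matching has reached $\mathcal O(g^6)$ for a complex scalar with fermions [12], for the Abelian Higgs model [13], and for the thermal masses of the Standard Model [14]. Refs. [12, 13] combine this matching with a two-loop soft potential. To our knowledge, no thermal effective potential is complete beyond $\mathcal O(g^5)$.

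The closest earlier work concerns the pressure of massless $\phi^4$ theory. This was computed at $\mathcal O(g^6)$ in Ref. [15], and at $\mathcal O(g^8\log g)$ by Andersen, Kyllingstad and Leganger [16]. It is the value of the potential at vanishing field, in a theory with no phase transition. At that point cubic vertices are absent and the higher-dimensional operators drop out.

In this article we reach $\mathcal O(g^8\log g)$ for the potential as a function of the field. The main result is Eq. (11), which takes the explicit form of Eq. (15) for a single field. There are two new ingredients:

- the three-loop matching for an arbitrary scalar potential;
- the $\mathcal O(g^7)$ and $\mathcal O(g^8\log g)$ terms in which soft loops dress higher-dimensional operators.

The master sum-integrals are taken from Refs. [17–20]. The five-loop potential of the single-field 3d theory comes from work on critical phenomena [21–23].

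Sec. 2 sets up the two-loop running at zero temperature. Sec. 3 identifies the terms missing beyond $\mathcal O(g^5)$, and Sec. 4 supplies them and shows that the scale dependence cancels. Secs. 5 and 6 turn to equilibrium thermodynamics and to gravitational waves, and Sec. 7 concludes. The derivations are collected in Appendix A.

## 2 Scale independence at zero temperature, to two loops

We consider real scalar fields $\phi_i$ with Euclidean Lagrangian

$$
\mathcal L=\tfrac12\partial_\mu\phi_i\partial_\mu\phi_i+V(\phi),\tag{1}
$$

where $V$ is any polynomial of degree four. No symmetry is assumed. The parameters are $\overline{\rm MS}$ parameters at the scale $\mu$. Subscripts on a function denote field derivatives, and $\Delta=\partial_i\partial_i$ is the Laplacian in field space. Terms independent of the fields are dropped throughout.

We write $\kappa=1/(4\pi)^2$ and $N_{ij}=V_{iklm}V_{jklm}$, and define the polynomials

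$$
\begin{aligned}
P&=V_{ij}V_{ij}, & Q&=V_{ijk}V_{ijk}, & E&=\phi_iN_{ij}V_j,\\
X&=V_{ij}V_{ikl}V_{jkl}, & Y&=V_{ij}V_{ijkl}V_{kl}, &&\\
R&=V_{ij}N_{ij}, & S&=V_{ijm}V_{ijkl}V_{klm}. &&
\end{aligned}\tag{2}
$$

Each factor of $V$ counts as $g^2$. The two-loop running [24] of the potential at fixed argument, and of the background field $v$, is

$$
\mu\frac{dV}{d\mu}=\frac\kappa2P-\frac{\kappa^2}2X+\frac{\kappa^2}{12}E,\qquad
\mu\frac{dv_i}{d\mu}=-\frac{\kappa^2}{12}N_{ij}v_j .\tag{3}
$$

Let $L=2\log(\mu/\mu_T)$, where for now $\mu_T$ is any fixed scale, and set

$$
\begin{aligned}
\mathcal V&=V-\frac{\kappa L}4P+\frac{\kappa^2}8\Big[(L^2+2L+3)X+L^2Y\Big]-\frac{\kappa^2}{24}\Big(L+\frac{19}{12}\Big)E,\\
\bar v_i&=v_i+\frac{\kappa^2}{24}\Big(L+\frac{19}{12}\Big)N_{ij}v_j .
\end{aligned}\tag{4}
$$

The constants anticipate the thermal calculation. Using $V_{ij}P_{ij}=2X+2Y$, we find

$$
\mu\frac{d}{d\mu}\Big(V-\frac{\kappa L}4P\Big)=-\frac{\kappa^2}2\big[(L+1)X+LY\big]+\frac{\kappa^2}{12}E+\mathcal O(g^8).\tag{5}
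$$

The explicit logarithms in the remaining terms of $\mathcal V$ cancel the right-hand side. The running of $v$ cancels in the same way, so that

$$
\mu\frac{d\mathcal V}{d\mu}=\mathcal O(g^8),\qquad \mu\frac{d\bar v}{d\mu}=\mathcal O(g^6)\,v.\tag{6}
$$

Two loops therefore leave a scale dependence of $\mathcal O(g^8)$ at zero temperature. Our aim is the same accuracy at high temperature.

## 3 Scale dependence at high temperature, beyond $\mathcal O(g^5)$

We adopt the power counting of Ref. [4],

$$
v\sim T,\qquad V_{i_1\dots i_n}\sim g^2T^{4-n},\tag{7}
$$

and choose $\mu_T=4\pi e^{-\gamma}T$, so that $L$ is the usual $L_b$. We take $\mu\sim\mu_T$. We assume that the thermally corrected squared masses $M_a^2$ in the background $v$ are positive and of order $g^2T^2$. This excludes the critical region of a continuous transition, and points at which a Goldstone mode becomes massless.

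Hard momenta generate a local action for the zero Matsubara modes. A hard diagram with $n$ vertices and $2j$ external gradients contributes at $\mathcal O(g^{2n+2j})$. Each soft loop then costs a further factor of $g^2T/M\sim g$.

An $\mathcal O(g^5)$ calculation keeps hard diagrams with $n\le2$ and three soft loops. The running in Eq. (5) is left uncancelled, both in the potential and in the thermal mass. It appears at $\mathcal O(g^6)$, and again at $\mathcal O(g^7)$ through the one-loop soft term. The next orders require the following.

| Order | New contributions |
|---|---|
| $g^6$ | hard diagrams with three vertices; four soft loops |
| $g^7$ | five soft loops; one soft loop with an insertion of an $\mathcal O(g^6)$ hard term |
| $g^8\log g$ | logarithms from two soft loops with one such insertion; running of the 3d mass |

The insertions include the hard terms with two vertices and two gradients. Hard diagrams with four vertices are $\mathcal O(g^8)$, and contain no logarithm of $g$. Hard terms with $n+j\ge4$ and $j\geq1$ vanish for constant fields, and first contribute at $\mathcal O(g^9)$.

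## 4 Scale independence at high temperature, through $\mathcal O(g^7)$

### General scalar theories

Integrating out the hard scale gives, in terms of the canonically normalised field $\bar\phi$,

$$
S_{\rm 3d}=\frac1T\int d^3x\,\Big[\frac12(\nabla\bar\phi)^2+U+\frac s6U_{0,ij}U_{0,jk}U_{0,ki}+\frac s{12}\nabla U_{0,ij}\!\cdot\!\nabla U_{0,ij}\Big],\tag{8}
$$

up to terms of $\mathcal O(g^8)$. Here $s=2\zeta(3)\kappa^2/T^2$, and $U$ is the quartic polynomial

$$
\begin{aligned}
U&=U_0+\frac{\kappa T^2}{12}\,\Lambda\,U_{0,ijk}U_{0,ijk},\\
U_0&=\Big(1+\frac{T^2}{24}\Delta\Big)\mathcal V+\kappa^2T^2\,(c_RR-c_SS).
\end{aligned}\tag{9}
$$

The scale $\mu_3$ of the EFT enters through $\Lambda=\log(\mu_3/3T)-c$, where $c=-0.348723$ is the constant of Refs. [4, 6]. The two new constants are

$$
c_R=0.13187,\qquad c_S=0.6882 .\tag{10}
$$

They hold for every scalar theory. Apart from the terms proportional to $s$, these two numbers carry all the information in the three-loop thermal masses that is not already in $\mathcal V$.

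Let $V_3[U]$ be the five-loop effective potential of the superrenormalisable theory defined by the first two terms of Eq. (8), at $\mu_3\sim gT$. Choose a field basis in which $U_{ab}=M_a^2\delta_{ab}$ at $\bar v$. The thermal effective potential is then

$$
\boxed{\begin{aligned}
V_{\rm eff}(v)={}&V_3[U](\bar v)+\frac s6U_{0,ij}U_{0,jk}U_{0,ki}\\
&-\frac{sT}{8\pi}\sum_aM_a\Big[\frac12\sum_iM_i^4U_{aaii}+\sum_{ij}\Big(M_i^2-\frac{M_a^2}6\Big)U_{aij}^2\Big]\\
&-\frac{s\kappa T^2}{12}\,\Xi\,\log\frac TM+\mathcal O(g^8T^4).
\end{aligned}}\tag{11}
$$

Everything on the right is evaluated at $\bar v$. In the logarithm $M$ may be any of the $M_a$, and

$$
\begin{aligned}
\Xi={}&2U_{abc}U_{aij}U_{bjk}U_{cki}+6U_{abc}U_{ij}U_{ajk}U_{bcki}\\
&-\tfrac12U_{aij}U_{dij}U_{abc}U_{dbc}-U_{abc}U_{abij}U_{ijd}U_{dc}.
\end{aligned}\tag{12}
$$

The remainder in Eq. (11) contains no logarithm of $g$. The second term must be built from $U_0$, since using $U$ there would change it at $\mathcal O(g^8\log g)$.

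Scale independence can now be read off. The scale $\mu$ enters explicitly only through $\mathcal V$ and $\bar v$, which obey Eq. (6). The running of $R$ and $S$ is $\mathcal O(g^8)$.

The $\mu_3$-dependence of $U$ in Eq. (9) is the exact running of the superrenormalisable theory. It therefore cancels against the logarithms of $V_3$ through five loops, and the first uncancelled term is of six-loop order. In the other terms of Eq. (11) it is of higher order still. Hence

$$
\mu\frac{dV_{\rm eff}}{d\mu}=\mathcal O(g^8T^4),\qquad \mu_3\frac{dV_{\rm eff}}{d\mu_3}=\mathcal O(g^8T^4).\tag{13}
$$

### A single field

For $V=\frac12m^2\phi^2+\frac1{4!}g^2\phi^4$, the theory of Ref. [4], Eq. (9) gives $U=\frac12m_3^2\bar\phi^2+\frac1{4!}\lambda\bar\phi^4$. With $\hat g^2=\kappa g^2$,

$$
\begin{aligned}
\lambda&=g^2\Big[1-\frac32\hat g^2L+\hat g^4\Big(\frac94L^2+\frac{17}6L+\frac{305}{72}\Big)\Big],\\
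m_3^2&=m^2\Big[1-\frac12\hat g^2L+\hat g^4\Big(\frac12L^2+\frac5{12}L+\frac{89}{144}\Big)\Big]\\
&\quad+T^2\Big[\frac\lambda{24}+\frac{\kappa\lambda^2}6\Lambda+(c_R-2c_S)\kappa^2\lambda^3\Big],\\
\bar v&=v\Big[1+\frac{\hat g^4}{24}\Big(L+\frac{19}{12}\Big)\Big].
\end{aligned}\tag{14}
$$

Define

$$
M^2=m_3^2+\frac{\lambda\bar v^2}2,\qquad u=\frac{\lambda T}{4\pi M},\qquad \xi=\frac{\lambda\bar v^2}{2M^2},\qquad \ell=\log\frac{\mu_3}{3M}.
$$

Then Eq. (11) becomes

$$
\boxed{\begin{aligned}
V_{\rm eff}={}&\frac12m_3^2\bar v^2+\frac\lambda{4!}\bar v^4+\frac{M^4}\lambda\sum_{n=1}^5u^nf_n(\xi,\ell)\\
&+sM^6\Big[\frac16-u\Big(\frac14+\frac{5\xi}6\Big)+u^2\Big(\frac1{12}-\frac{5\xi}6-\frac{\xi^2}2\Big)\log\frac TM\Big]+\mathcal O(g^8T^4),
\end{aligned}}\tag{15}
$$

where

$$
\begin{aligned}
f_1&=-\tfrac13,\qquad f_2=\tfrac18-\tfrac1{12}\xi-\tfrac16\xi\ell,\\
f_3&=0.069776+0.086692\,\xi-0.019855\,\xi^2+\tfrac1{12}\ell,\\
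f_4&=-0.035763\,\xi+0.025129\,\xi^2-0.007496\,\xi^3+\Big(\frac{\pi^2}{192}-\frac1{48}-\frac\xi{72}\Big)\ell,\\
f_5&=-0.012720+0.028897\,\xi-0.034029\,\xi^2+0.020305\,\xi^3-0.005189\,\xi^4\\
&\quad+\big(0.001130+0.007224\,\xi-0.004964\,\xi^2\big)\ell-\tfrac1{288}\ell^2 .
\end{aligned}\tag{16}
$$

A constant in $f_4$ has been dropped, because $M^4u^4$ is independent of the field. Truncating at $\mathcal O(g^4)$ returns the potential of Ref. [4].

To compare with the literature, the quadratic and quartic parts of the third term of Eq. (8) must be added to $U$. For one massless field we then recover the three-loop mass of Ref. [16]. For the O(2) model we recover the two-loop quartic coupling of Ref. [12]. We also recover the logarithms and the mass-dependent terms in the scalar part of the three-loop mass of Ref. [13].[^1]

[^1]: We do not reproduce the constant $C_2=-592.61$ in Eq. (3.9) of Ref. [13], for which we find $-328.97$. The difference equals $60\gamma(m_1+6\gamma)$ to the precision quoted, with $m_1$ as in Eq. (A.2). This suggests that it comes from converting the prefactor of the sum-integral $J_S$. We have not traced it further.

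## 5 The consequences for equilibrium thermodynamics

**Order parameter and latent heat.** Take the single-field theory in its broken phase. Define $m_0$ by $m_0^2=-2m_3^2$ at $\mu_3=3m_0$, and let $u_0=\lambda T/(4\pi m_0)$. Minimising Eq. (15) order by order gives

$$
\begin{aligned}
\frac{\lambda\bar v_0^2}{3m_0^2}={}&1+u_0+\frac5{12}u_0^2-0.13843\,u_0^3-0.07513\,u_0^4+0.05038\,u_0^5\\
&-s\lambda m_0^2\Big[1-\frac{35}{12}u_0-\frac{41}6u_0^2\log\frac T{m_0}\Big]+\mathcal O(g^6).
\end{aligned}\tag{17}
$$

The first line belongs to the superrenormalisable theory, and through $u_0^3$ it is the three-loop result of Ref. [9]. Its last two terms give the four-dimensional order parameter only when accompanied by the second line and by the three-loop matching in $m_0$ and $\lambda$.

The $Z_2$-symmetric theory has a continuous transition. A first-order transition arises if $\phi$ couples weakly to an operator in another sector, such as a fermion bilinear. To first order in this coupling the potential acquires a term $J(T)\bar v$. The two minima then exchange stability where $J(T_c)=0$, provided $m_3^2(T_c)<0$. To the same order, the latent heat is

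$$
2\,T_c\,|J'(T_c)|\;\bar v_0(T_c).\tag{18}
$$

Eq. (17) fixes its dependence on the scalar self-interaction with a relative error of $\mathcal O(g^6)$. The relative errors at the accuracies of Refs. [4] and [9] are $\mathcal O(g^3)$ and $\mathcal O(g^4)$ respectively, up to logarithms.

For orientation, take $m_0=T$ and $\lambda=8.4$, which is the singlet self-coupling $6\lambda_\sigma$ at the second benchmark point of Ref. [4]. The five corrections on the first line of Eq. (17) are

$$
0.668,\quad 0.186,\quad -0.041,\quad -0.015,\quad 0.007,
$$

and the second line is $0.0008$. At this point, including the terms proportional to $s$ without the four- and five-loop soft terms would not improve the accuracy.

**The scalar sector of the xSM.** Consider the quartic interactions

$$
\lambda_h(H^\dagger H)^2+\tfrac12\lambda_mH^\dagger H\sigma^2+\tfrac14\lambda_\sigma\sigma^4 .
$$

The matrix $N_{ij}$ is diagonal, with entries $N_H=72\lambda_h^2+3\lambda_m^2$ and $N_\sigma=36\lambda_\sigma^2+12\lambda_m^2$. The three-loop structures in Eq. (9) are

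$$
\begin{aligned}
R&=(12\lambda_hN_H+\lambda_mN_\sigma)H^\dagger H+(2\lambda_mN_H+3\lambda_\sigma N_\sigma)\sigma^2,\\
S&=2\big[576\lambda_h^3+(24\lambda_h+6\lambda_\sigma)\lambda_m^2+4\lambda_m^3\big]H^\dagger H\\
&\quad+\big[216\lambda_\sigma^3+48(\lambda_h+\lambda_\sigma)\lambda_m^2+16\lambda_m^3\big]\sigma^2 .
\end{aligned}\tag{19}
$$

With Eqs. (4), (8) and (9), these give all the $\mathcal O(g^6)$ matching terms of the xSM that involve only scalar couplings. These include the portal terms, whose running Ref. [4] identified as a major source of uncertainty.

## 6 The consequences for gravitational wave predictions

The gravitational wave spectrum depends on the strength of the transition and on the bubble nucleation rate. The strength at a given temperature follows from differences of $V_{\rm eff}$ between phases and their temperature derivatives. Under the assumptions of Sec. 3, it inherits the accuracy of Eq. (11).

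Critical bubbles of size $1/(gT)$ are described by the action (8), which holds for inhomogeneous fields and is independent of $\mu$ through $\mathcal O(g^6)$. The hard contribution to the nucleation exponent is therefore also under control at this order.

The soft fluctuations about the bubble are a separate problem [25, 26], and we have not improved on their treatment. They remain the limiting uncertainty in the rate, as anticipated in Ref. [4], and so we make no prediction for the spectrum.

## 7 Discussion

### Summary

In the high-temperature expansion

$$
V_{\rm eff}=A_2g^2+A_3g^3+\dots+A_7g^7+A_8g^8+\dots,
$$

Ref. [4] established scale independence through $A_4$, and Refs. [9, 10] completed $A_5$. Eq. (15) gives $A_6$, $A_7$ and the logarithms of $g$ in $A_8$ for $\phi^4$ theory. For a general scalar theory, Eq. (11) reduces the same orders to vacuum diagrams of the superrenormalisable EFT. In both cases the residual scale dependence is $\mathcal O(g^8)$.

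One five-loop vacuum integral differs from the value quoted in Ref. [16]. Two independent determinations give $0.51882$ in place of $0.443166$. This raises the pressure of massless $\phi^4$ theory, in units of its ideal value, by $16.7\,\hat g^7$.

### Outlook

We have not evaluated the four- and five-loop diagrams of $V_3$ for unequal masses. For several fields these are needed to turn Eq. (11) into numbers, although they involve no further thermal sums.

Gauge and Yukawa interactions are not included. In non-Abelian theories $A_6$ receives a nonperturbative contribution from the symmetric phase [27], so no purely perturbative analogue of Eq. (15) exists for the free energy difference. We have also assumed $M\ll\pi T$ throughout; Ref. [28] relaxes this assumption at lower orders.

The non-logarithmic part of $A_8$ requires the four-loop thermal mass, the three-loop quartic coupling and the six-loop soft potential.

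## A Appendix

All numerical values below follow by hand from the published inputs quoted.

### Sum-integrals

We work in $d=3-2\epsilon$ with the $\overline{\rm MS}$ measure, and write $\sum\!\!\!\!\!\int$ for a bosonic sum-integral. Let $I_\alpha=\sum\!\!\!\!\!\int_K K^{-2\alpha}$ and $\Pi(K)=\sum\!\!\!\!\!\int_{K'}[K'^2(K+K')^2]^{-1}$. At one loop,

$$
I_1=\frac{T^2}{12}e^{\epsilon L}(1+a_1\epsilon+a_2\epsilon^2),\qquad
I_2=\frac\kappa\epsilon e^{\epsilon L}(1+b\epsilon^2),\qquad I_3=s,\tag{A.1}
$$

up to higher orders in $\epsilon$. The constants are $a_1=4.81568$, $a_2=14.18680$ and $b=\pi^2/4-4\gamma_1-2\gamma^2=2.09231$, where $\gamma_1$ is the first Stieltjes constant. For a small static momentum, $\Pi=I_2-p^2I_3/3$.

At two loops the sunset vanishes at zero momentum. We call its $p^2$ coefficient $J_Z$. The two-loop integrals factorise [17], and the three-loop ones are known from Refs. [18–20]:

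$$
\begin{aligned}
J_X&\equiv\sum\!\!\!\!\!\!\int_K\frac{\Pi(K)}{K^4}=-\frac{I_2^2}{(d-2)(d-5)},\\
J_Z&=-\frac{3(d-3)(d-4)\,I_2^2}{d(d-2)(d-5)(d-7)}=-\frac{\kappa^2}4\Big(\frac1\epsilon+2L+\frac{19}6\Big),\\
J_R&\equiv\sum\!\!\!\!\!\!\int_{KK'}\frac{\Pi(K')}{K^4(K+K')^2}=\frac{\kappa^2T^2}{8\epsilon^2}e^{3\epsilon L}(1+n_1\epsilon+n_2\epsilon^2),\\
J_S&\equiv\sum\!\!\!\!\!\!\int_K\frac{\Pi(K)^2}{K^2}=-\frac{\kappa^2T^2}{4\epsilon^2}e^{3\epsilon L}(1+m_1\epsilon+m_2\epsilon^2).
\end{aligned}\tag{A.2}
$$

Here $n_1=a_1+\frac56$ and $m_1=a_1-\frac23$. In terms of the constants of Ref. [16],

$$
n_2=C'_{\rm ball}-3\gamma n_1-\tfrac92\gamma^2=37.5162,\qquad m_2=73.7145+C_I=35.184 .
$$

We use $C'_{\rm ball}=48.7976$ and $C_I=-38.5309$ [20]. The earlier value $C_I=-38.4672$ in Ref. [16] would raise $c_S$ by $0.002$.

### Hard contributions

The bare action of the EFT is the hard part of the one-particle-irreducible (1PI) action for static fields, expanded in $V$ and in gradients [7]. In this expansion the loops of the EFT are scaleless and vanish. A constant source couples only to the zero mode, so the two theories have the same effective potential.

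The bare kinetic matrix and potential corresponding to Eq. (3) are

$$
Z=1-\frac{\kappa^2N}{24\epsilon},\qquad
V_B=V+\frac{\kappa P}{4\epsilon}+\frac{\kappa^2}8\Big[\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big)X+\frac Y{\epsilon^2}\Big].\tag{A.3}
$$

Lines which begin and end on the same vertex are summed by replacing $V_B$ with

$$
W=\exp\big(\tau Z^{-1}_{ij}\partial_i\partial_j\big)V_B,\qquad\tau=I_1/2 .
$$

The remaining 1PI diagrams are easily listed.

- Two vertices joined by $k=2,3,4$ lines have weight $-1/(2\,k!)$. The case $k=4$ is field independent.
- Three vertices are specified by the numbers of lines joining the three pairs. The field-dependent cases are $(1,1,1)$, $(2,1,1)$, $(2,2,0)$, $(3,1,1)$ and $(2,2,1)$. The weight of $(k_1,k_2,k_3)$ is its number of distinct orderings divided by $3!\,k_1!\,k_2!\,k_3!$.

The hard Lagrangian is therefore

$$
\begin{aligned}
\mathcal L_{\rm hard}={}&\tfrac12Z_{ij}\nabla\phi_i\!\cdot\!\nabla\phi_j+W-\frac{I_2}4W_{ij}W_{ij}+\frac{I_3}{12}(\nabla W_{ij})^2-\frac{J_Z}{12}(\nabla W_{ijk})^2\\
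&+\frac{I_3}6W_{ij}W_{jk}W_{ki}+\frac{J_X}4W_{ij}W_{ikl}W_{jkl}+\frac{I_2^2}8W_{ij}W_{ijkl}W_{kl}\\
&+\frac{J_R}{12}W_{ij}W_{iklm}W_{jklm}+\frac{J_S}8W_{ijm}W_{ijkl}W_{klm}.
\end{aligned}\tag{A.4}
$$

The two $I_3$ terms are the last two terms of Eq. (8). The kinetic matrix $Z-J_ZN/6=1+\frac{\kappa^2}{12}(L+\frac{19}{12})N$ is finite, and its square root gives $\bar v$ in Eq. (4).

The other terms form a quartic potential. Let $t_{ij}=V_{ijkk}$, and let $P_t$, $X_t$, $Y_t$ denote $P$, $X$, $Y$ with one factor $V_{ij}$ replaced by $t_{ij}$. Differentiation gives

$$
\begin{aligned}
&\Delta P=2P_t+2Q,\qquad \Delta X=X_t+2R+4S,\qquad \Delta Y=2Y_t+2S,\\
&t_{ij}P_{ij}=2X_t+2Y_t,\qquad V_{ij}(\Delta P)_{ij}=2Y_t+4R,\qquad V_{ijk}P_{ijk}=6S .
\end{aligned}\tag{A.5}
$$

At first order in $V$ the potential is $V+\tau\Delta V$. At second order it is

$$
-\frac{\hat I}4(P+2\tau P_t)+\frac{\kappa\tau}{2\epsilon}Q,\qquad \hat I=I_2-\frac\kappa\epsilon=\kappa\Big[L+\epsilon\Big(b+\frac{L^2}2\Big)\Big].\tag{A.6}
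$$

Set $\mu_3=\mu$ for the moment. The only field-dependent counterterm of the superrenormalisable theory is $\kappa T^2U_{ijk}U_{ijk}/(48\epsilon)$. By Eqs. (A.5) and (A.6),

$$
U_{ijk}U_{ijk}=Q-3\hat IS+\mathcal O(g^8).
$$

The $\mathcal O(\epsilon)$ part of $\hat I$ must be kept here, because it belongs to the coupling which multiplies the poles of the EFT. Subtracting the counterterm turns the last term of Eq. (A.6) into $\kappa T^2(L+a_1)Q/48$.

At third order, the coefficient of $X+\tau X_t$ is

$$
\frac{\kappa^2}8\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big)-\frac{\kappa I_2}{4\epsilon}+\frac{J_X}4=\frac{\kappa^2}8(L^2+2L+3).\tag{A.7}
$$

The coefficient of $Y+2\tau Y_t$ is $\hat I^2/8=\kappa^2L^2/8$. The coefficients of $R$ and $S$ are respectively

$$
\begin{aligned}
\tau\Big[\frac{\kappa^2}{4\epsilon^2}-\frac{5\kappa^2}{24\epsilon}-\frac{\kappa I_2}{2\epsilon}\Big]+\frac{J_R}{12}&=\frac{\kappa^2T^2}{96}\Big(L^2+\frac53L+k_R\Big),\\
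\tau\kappa^2\Big[\frac3{4\epsilon^2}-\frac1{2\epsilon}\Big]+\frac{J_S}8+\frac{\kappa T^2\hat I}{16\epsilon}&=-\frac{\kappa^2T^2}{32}\big(3L^2+2m_1L+k_S\big),
\end{aligned}\tag{A.8}
$$

with

$$
k_R=n_2-a_2-\tfrac56a_1-2b=15.132,\qquad k_S=m_2-a_2+\tfrac23a_1-2b=20.023 .
$$

All double and single poles have cancelled, separately for each tensor structure.

Three steps bring this result to the form of Eq. (9).

1. We run to general $\mu_3$ with $\mu_3\,dU/d\mu_3=\kappa T^2U_{ijk}U_{ijk}/12$. Since $\log(\mu_3/\mu)=\Lambda-L/2-a_1/4$, this adds $-\kappa T^2(2L+a_1)(Q-3\kappa LS)/48$ to the $\Lambda$-independent part.
2. We change to the canonical field. This adds $-\frac{\kappa^2}{24}(L+\frac{19}{12})\big[(1+\tau\Delta)E-2\tau R\big]$.
3. We use Eq. (A.5) to collect $(1+\tau\Delta)\mathcal V$, where now $\tau=T^2/24$.

Every logarithm cancels from the terms left over. These are $\kappa^2T^2(c_RR-c_SS)$, with

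$$
c_R=\frac{k_R-89/36}{96},\qquad c_S=\frac{k_S+2}{32}.\tag{A.9}
$$

This proves Eqs. (8)–(10).

### Soft loops with a hard insertion

Write the last two terms of Eq. (8) as $\delta U+\frac12h_{ab}\nabla\bar\phi_a\cdot\nabla\bar\phi_b$, with $h_{ab}=\frac s6U_{aij}U_{bij}$. At tree level they contribute $\delta U$. Inside loops, the difference between $U$ and $U_0$ in these terms is beyond our accuracy.

The one-loop potential is

$$
-\frac T{12\pi}\,{\rm tr}\big[(1+h)^{-1}(U''+\delta U'')\big]^{3/2}.
$$

Its first-order variation is $-\frac T{8\pi}\sum_aM_a(\delta U_{aa}-h_{aa}M_a^2)$. Substituting

$$
\delta U_{ab}=\tfrac s2U_{ik}U_{kj}U_{ijab}+s\,U_{ij}U_{ajk}U_{bki}
$$

gives the second line of Eq. (11).

To find the logarithms at $\mathcal O(g^8)$, take $\mu_3\sim T$. No matching coefficient then contains $\log g$, so every such logarithm comes from a soft loop. Those of the superrenormalisable theory are absorbed by running $U$ down to $\mu_3\sim gT$. The only others come from two-loop diagrams with one insertion.

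Products of one-loop integrals contain no logarithms in three dimensions. The sunset contributes

$$
-\frac{\kappa T^2}{12}\sum_{abc}U_{abc}^2\Big[\log\frac{\mu_3}{M_a+M_b+M_c}+\frac12\Big].\tag{A.10}
$$

The coefficient of $\log\mu_3$ is independent of the masses, so mass insertions give no logarithm. Three changes to $U_{abc}U_{abc}$ remain.

1. The cubic vertex from $\delta U$ adds $2U_{abc}\delta U_{abc}$. This gives the first line of Eq. (12).
2. The factor $(1+h)^{-1}$ on each of the three propagators adds $-3h_{ad}U_{abc}U_{dbc}$. This gives the third term.
3. For a fluctuation $\chi$, the derivative vertex is $\frac12\partial_ch_{ab}\,\chi_c\nabla\chi_a\cdot\nabla\chi_b$. Integrating by parts gives $-\frac12\Gamma_{d,ab}\chi_a\chi_b\nabla^2\chi_d$, with $\Gamma_{d,ab}=\frac s6U_{dij}U_{abij}$. Acting on a propagator, $\nabla^2\chi_d$ becomes $U_{dc}\chi_c$ plus a contact term, and the contact term reduces the diagram to one-loop factors. The net change is $-6U_{abc}\Gamma_{d,ab}U_{dc}$, which gives the fourth term.

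The three changes sum to $s\,\Xi$, completing the derivation of Eq. (11).

For one field, $\Xi=\lambda^2M^4(6\xi^2+10\xi)$. The additional $\frac1{12}$ in the logarithmic term of Eq. (15) comes from $U_0''=M^2(1-u^2\Lambda/6)$, with $\Lambda=-\log(T/M)+\mathcal O(1)$.

### The soft potential of a single field

The five-loop potential is due to Refs. [21], and we convert it here to the $\overline{\rm MS}$ scheme. An $n$-loop diagram has at most $2(n-1)$ cubic vertices, so $f_n$ has degree $n-1$ in $\xi$. Invariance under $\mu_3$ fixes the logarithms through $\partial_\ell f_2=-\xi/6$ and

$$
\partial_\ell f_{n+2}=-\frac16\Big(2-\frac n2-\xi\partial_\xi-\frac12\partial_\ell\Big)f_n+\frac{\pi^2}{192}\delta_{n2}.\tag{A.11}
$$

The last term is the running of the vacuum energy [16]. At most $n$ constants remain at $n$ loops. They are determined by the Taylor expansion about $\bar v=0$ for $m_3^2>0$.

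In the massive scheme, with coupling $\tilde g$, the published series are [22]

$$
\begin{aligned}
\beta&=-\tilde g+\tilde g^2-\tfrac{308}{729}\tilde g^3+0.3510695978\,\tilde g^4-0.3765268283\,\tilde g^5+0.49554751\,\tilde g^6,\\
\gamma_\chi^{-1}&=1-\tfrac16\tilde g+\tfrac1{27}\tilde g^2-0.0230696213\,\tilde g^3+0.0198868203\,\tilde g^4-0.02245952\,\tilde g^5,\\
\eta&=\tfrac8{729}\tilde g^2+0.0009142223\,\tilde g^3+0.0017962229\,\tilde g^4-0.00065370\,\tilde g^5,
\end{aligned}
$$

where $\gamma_\chi$ is the susceptibility exponent function. With $g_4=2\pi\tilde g/9$, the higher couplings are [22, 23]

$$
\begin{aligned}
R_6&=\tfrac9\pi g_4\big(1-\tfrac3\pi g_4+1.38996295\,g_4^2-2.50173246\,g_4^3+5.275903\,g_4^4\big),\\
R_8&=-\tfrac{81}{2\pi}g_4\big(1-\tfrac{65}{6\pi}g_4+7.77500131\,g_4^2-18.5837685\,g_4^3+48.16781\,g_4^4\big),\\
R_{10}&=\tfrac{243}\pi g_4\big(1-\tfrac{20}\pi g_4+23.1841758\,g_4^2-74.2747105\,g_4^3+238.6138\,g_4^4\big).
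\end{aligned}
$$

Write $V_3=(m_3^4/\lambda)\sum_kc_kw^k$, with $w=\lambda\bar v^2/(2m_3^2)$. Let $r=m_3^2c_1$ be the inverse susceptibility, $Z_3$ the field renormalisation, and $g_0=3\lambda T/(16\pi\sqrt{Z_3r})$. The definitions of the series above amount to

$$
\begin{gathered}
\log\frac{g_0}{\tilde g}=-\int_0^{\tilde g}\Big(\frac1\beta+\frac1x\Big)dx,\qquad
\log Z_3=\int_0^{\tilde g}\frac\eta\beta\,dx,\\
\log\frac{\partial m_3^2}{\partial r}=\int_0^{\tilde g}\frac{(2-\eta)(\gamma_\chi^{-1}-1)}\beta\,dx,\qquad 6c_2=\frac{\tilde g}{g_0Z_3^2},\\
R_6=\frac{2c_1c_3}{c_2^2},\qquad R_8=\frac{4c_1^2c_4}{c_2^3},\qquad R_{10}=\frac{8c_1^3c_5}{c_2^4}.
\end{gathered}\tag{A.12}
$$

The derivative is taken at fixed $\lambda T$ and $\mu_3$. The constant of integration for $m_3^2(r)$ is fixed by $f_2$.

At $\mu_3=3m_3$, solving Eq. (A.12) in powers of $\lambda T/(4\pi m_3)$ gives the following $n$-loop coefficients. The last column includes guard digits.

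| | $n=1$ | $n=2$ | $n=3$ | $n=4$ | $n=5$ |
|---|---|---|---|---|---|
| $c_1$ | $-1/2$ | $1/24$ | $0.07991339$ | $-0.05104852$ | $0.03469187$ |
| $c_2$ | $-1/8$ | $1/12$ | $-0.07192312$ | $0.07547963$ | $-0.08605940$ |
| $c_3$ | $1/48$ | $-1/24$ | $0.06838930$ | $-0.10902931$ | $0.17400080$ |
| $c_4$ | $-1/128$ | $1/36$ | $-0.06878136$ | $0.15019102$ | $-0.31099263$ |
| $c_5$ | $1/256$ | $-1/48$ | $0.07058669$ | $-0.19877919$ | $0.51081899$ |

Column $n$ must equal the Taylor coefficients of

$$
(1+w)^{2-n/2}f_n\Big(\frac w{1+w},-\frac12\log(1+w)\Big).
$$

Solving these linear equations gives Eq. (16). At three and at four loops there are five equations for three unknowns, and all five hold to the eight decimals shown. At five loops there are five equations for five unknowns, which we check independently below.

For Eq. (17), let $z=M^2/m_0^2$, so that $\xi=1+1/(2z)$ and $\ell=-\frac12\log z$. The first line of Eq. (15) is stationary when

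$$
z-1=-3\sum_nu_0^n\,\frac{d}{dz}\big(z^{2-n/2}f_n\big).
$$

Iteration gives

$$
z=1+\tfrac32u_0+\tfrac58u_0^2-0.207646\,u_0^3-0.112693\,u_0^4+0.07558\,u_0^5 .
$$

The left-hand side of Eq. (17) is $(2z+1)/3$. Treating the second line of Eq. (15) as a first-order perturbation gives the second line of Eq. (17).

### A five-loop check

Eq. (3.26) of Ref. [16] gives the five-loop vacuum energy as

$$
f_5(0,0)=0.0034934-C/32 .
$$

Here $C$, called $C_{4j}$ there, is the only diagram not evaluated in closed form. It is a tetrahedron with two opposite edges doubled, at unit mass and in units of $(4\pi)^{-5}$. Our value $f_5(0,0)=-0.0127197$ implies $C=0.51882$, whereas Ref. [16] quotes $0.443166$. We therefore compute $C$ directly.

In position space, the square of a unit-mass propagator is $\frac1{4\pi}\int_2^\infty dx$ times a propagator of mass $x$. Hence $C=\int_2^\infty\!\int_2^\infty dx\,dy\;C(x,y)$, where $C(x,y)$ is the three-loop tetrahedron with masses $x$ and $y$ on opposite edges and unit masses elsewhere. In units of $(4\pi)^{-3}$, Broadhurst's dispersive representation [29] reads

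$$
C(x,y)=-\frac2y\int_2^\infty\frac{d\omega}{(\omega+x)D}\,{\rm artanh}\frac{\mathcal N}{D},\qquad D=\omega\sqrt{\omega^2+y^2-4},\tag{A.13}
$$

with $\mathcal N=\omega^2-4-2y$ for $\omega<2+y$, and $\mathcal N=\omega y$ otherwise.

Since $C(x,y)$ falls faster than $1/x$, the $\omega$-integral vanishes if the factor $1/(\omega+x)$ is removed. Integrating over $x$ thus replaces this factor by $-\log[(\omega+2)/4]$. Substituting $\omega=2\cosh t$ and $y=2\sinh t/\sinh\theta$, we obtain

$$
\begin{aligned}
C&=\int_0^\infty dt\,\frac{2\log\cosh(t/2)}{\cosh t}\,H(t),\\
H(t)&=\int_0^td\theta\,\min\Big\{\log\frac{\sinh\frac{t+\theta}2}{\cosh\frac{t-\theta}2},\ \log\coth\frac\theta2\Big\}.
\end{aligned}\tag{A.14}
$$

Differentiation gives $H'=\log(2\sinh t)$ for $\cosh t<2$. For $\cosh t>2$ it gives $H'=\log[\cosh t\coth(t/2)/(\cosh t-1)]$. With $q=e^{-t}$, it follows that

$$
H=\begin{cases}\frac12t^2+\frac12{\rm Li}_2(q^2)-\frac{\pi^2}{12}, & \cosh t<2,\\[4pt]
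\frac{\pi^2}8+{\rm Li}_2(-q)-3\,{\rm Li}_2(q)+\frac12{\rm Li}_2(-q^2), & \cosh t>2.\end{cases}\tag{A.15}
$$

The first range contributes $-0.03000$ to $C$, by a five-point Gauss rule. The second contributes $0.54882$, by termwise integration in $q$. The sum is $C=0.51882$, in agreement with the value obtained from the five-loop series.
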